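# One exchange inequality proves the Greco–Scarcello fair allocation theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

Greco and Scarcello showed that, if the values of allocated goods can be verified before payment, the Shapley value yields a mechanism that is truthful, efficient, budget-balanced and fair, and does not punish misreports. We give a short, self-contained proof for arbitrary real values, capacities and tie-breaking. Its only combinatorial ingredient is that a larger coalition loses at least as much when goods are withdrawn, which we prove by a single exchange and induction. The proof applies to any distribution over orders of the agents. It therefore also gives a polynomial-time randomized mechanism that is truthful and exactly budget-balanced for every outcome of its coins.

## 1. Previous work and what is new

The theorem is due to Greco and Scarcello [1], with a journal version in [2]. Theorem numbers and textual comparisons below refer to [1]. The proof there has three main parts.

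1. Theorem 4.4 shows that the goods used by one optimal allocation suffice for every coalition. Its proof clones agents, builds an "update graph" of two allocations, decomposes it into paths and cycles, and splices an improving path with a third allocation. Truthfulness is deduced from this. Later work [3] cites this theorem, and I know of no shorter published proof of the mechanism theorem.
2. The bounds on coalition utilities use a cited submodularity theorem and the core property of the Shapley value.
3. Fairness uses "property (III)": increasing the worth of every coalition cannot decrease any player's Shapley value. This is false. If $v(\{1\})=v(\{2\})=0$ and $v(\{1,2\})=1$, raising $v(\{1\})$ to $1$ lowers player 2's value from $1/2$ to $0$.

**What is new.** We replace all three parts by one inequality, proved from the definitions in Section 3. There is no cloning, auxiliary graph, path decomposition or duality, and the proof of the main theorem uses no outside result. Truthfulness and fairness become two cases of one statement, which also closes the gap in item 3. The proof extends unchanged to arbitrary distributions over orders.

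**What is not new.** For unit capacities, the inequality is Shapley's theorem that agents and goods are complements [4]. Our induction performs the classical alternating-path exchange one step at a time, so the path never has to be constructed. Moulin [5] proved that, in the one-good-per-agent assignment problem, Shapley shares grow with the set of goods and satisfy the stand-alone bound. The point here is that this monotonicity also accounts for truthfulness. The telescoping argument for coalition bounds is Shapley's [6].

## 2. The theorem

### Model

There are agents $N=\{1,\dots,n\}$, a finite set $G$ of goods, and positive integer capacities $\omega_i$. An *allocation* $\pi=(\pi_i)_{i\in N}$ consists of disjoint subsets of $G$ with $|\pi_i|\le\omega_i$. Write $\operatorname{img}\pi=\bigcup_i\pi_i$, and write $S+i$ for $S\cup\{i\}$.

A *type* is a function $w_i:G\to\mathbb R$, extended additively to sets. For a profile $w=(w_i)$, put $w(\pi)=\sum_i w_i(\pi_i)$. For $C\subseteq N$ and $H\subseteq G$, define
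$$W_w(C,H)=\max\{w(\pi):\ \operatorname{img}\pi\subseteq H,\ \pi_j=\emptyset\text{ for }j\notin C\}.$$
This is nondecreasing in $C$, and $W_w(\emptyset,H)=0$. An allocation is *$w$-optimal* if it attains $W_w(N,G)$.

The true profile is $t$, and the agents report a profile $d$. The mechanism selects a $d$-optimal allocation $A(d)$, with arbitrary tie-breaking. Once an allocation $\pi$ is selected, a verifier reveals the true values of the goods in $\operatorname{img}\pi$, and of no others. Agent $i$ then receives a payment $p_i(\pi,d)$ and has utility
$$u_i(\pi,d)=t_i(\pi_i)+p_i(\pi,d).$$

### The payment rule

Fix a probability distribution $\mu$ on the orders of $N$. Let $P_i$ be the set of agents preceding $i$ in an order drawn from $\mu$. Define
$$\phi_i(w,H)=\mathbb E\big[W_w(P_i+i,H)-W_w(P_i,H)\big].$$
The case treated in [1] is uniform $\mu$. Then $P_i+i$ equals a given $C\ni i$ with probability $(|C|-1)!\,(n-|C|)!/n!$, so $\phi(w,H)$ is the Shapley value of the game $W_w(\cdot,H)$.

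The payment rule is
$$p_i(\pi,d)=\phi_i\big((t_i,d_{-i}),\operatorname{img}\pi\big)-t_i(\pi_i).\tag{1}$$
It uses true values only on verified goods.

The rule printed in Figure 5 of [1] differs in one detail. With $H=\operatorname{img}\pi$, it chooses allocations $\pi^C$ attaining $W_d(C,H)$, using only the reports on $H$, and substitutes $t_i$ for $d_i$ *afterwards*:
$$\tilde p_i(\pi,d)=\mathbb E\big[(t_i,d_{-i})(\pi^{P_i+i})-W_d(P_i,H)\big]-t_i(\pi_i).\tag{2}$$
Rule (1) substitutes first, as the no-punishment proof in [1] presupposes. I recall that [2] makes this correction, and I claim no credit for it. We treat both rules.

Define the two games called *best* and *marg* in [1]:
$$v(C)=W_t(C,G),\qquad v^*(C)=v(N)-v(N\setminus C).$$

**Theorem 1.** *For every $\mu$ and every optimal allocation algorithm $A$, rule (1) has the following properties.*

**(a) Implementability and no punishment.** *For fixed $\pi$, the payment $p_i(\pi,d)$ depends neither on reports about goods outside $\operatorname{img}\pi$ nor on $d_i$.*

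**(b) Truthfulness and fairness.** *For every agent $i$, profile $d$ and allocation $\pi$, writing $w=(t_i,d_{-i})$,*
$$u_i(\pi,d)\le u_i(A(w),w).$$

**(c) Individual rationality and budget balance.** *For every $t$-optimal $\pi$,*
$$u_i(\pi,t)=\phi_i(t,G)\ge0\quad\text{for all }i,\qquad \sum_i p_i(\pi,t)=0.$$

**(d) Coalition bounds.** *For every $t$-optimal $\pi$ and every $C\subseteq N$,*
$$v^*(C)\le\sum_{i\in C}u_i(\pi,t)\le v(C).$$

**(e) Shapley value.** *If $\mu$ is uniform, the utilities in (c) are the Shapley value of both $v$ and $v^*$.*

*Rule (2) has all these properties except no punishment, which fails for it in general.*

In (b), taking $\pi=A(d)$ says that truth-telling is a dominant strategy. The resulting allocation $A(t)$ is efficient by definition.

Taking $d=t$ in (b) gives *fairness*: no agent prefers any other allocation, with its payments, to $A(t)$. Pareto efficiency and envy-freeness, as defined in [1], follow at once. (Envy-freeness there is the case $\pi_i=A(t)_j$.) By (c), the utilities do not depend on which optimal allocation is selected.

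## 3. The exchange inequality

Fix a profile $w$. For a vector $b\in\mathbb Z_{\ge0}^N$, let $F(b,H)$ be the maximum welfare obtainable from the goods in $H$ when each agent $j$ receives at most $b_j$ goods.

**Lemma 2.** *If $b\le c$ coordinatewise and $H\subseteq K$, then*
$$F(b,K)+F(c,H)\le F(b,H)+F(c,K).$$

*Proof.* Induct on $|K|$. Let $\alpha$ attain $F(b,K)$ and let $\beta$ attain $F(c,H)$. If $\alpha$ uses only goods in $H$, then $\alpha$ is feasible for $(b,H)$ and $\beta$ is feasible for $(c,K)$, and we are done. This covers $K=\emptyset$.

Otherwise $\alpha$ gives some agent $i$ a good $g\in K\setminus H$. Let $Y$ consist of one good of $\beta_i$, or let $Y=\emptyset$ if $\beta_i$ is empty. Obtain $b',c'$ from $b,c$ by lowering coordinate $i$ by one. Then $0\le b'\le c'$ and $H\setminus Y\subseteq K\setminus\{g\}$. With $s=w_i(g)+w_i(Y)$,
$$
\begin{aligned}
F(b,K)+F(c,H)&\le s+F(b',K\setminus\{g\})+F(c',H\setminus Y)\\
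&\le s+F(b',H\setminus Y)+F(c',K\setminus\{g\})\\
&\le F(b,H)+F(c,K).
\end{aligned}
$$
The first line removes $g$ from $\alpha$ and $Y$ from $\beta$. The second is the induction hypothesis. The third hands them back to agent $i$, adding $Y$ to an optimum for $(b',H\setminus Y)$ and $g$ to an optimum for $(c',K\setminus\{g\})$. ∎

Define the *loss* of coalition $C$ from being restricted to $H$ by
$$L_H(C)=W_w(C,G)-W_w(C,H).$$
For $C\subseteq D$, apply the lemma with $K=G$, letting $b$ and $c$ equal $\omega$ on $C$ and on $D$ respectively, and zero elsewhere. This gives
$$0=L_H(\emptyset)\le L_H(C)\le L_H(D)\qquad(C\subseteq D).\tag{3}$$

## 4. Proof of Theorem 1

For every profile $w$, (3) gives
$$\phi_i(w,G)-\phi_i(w,H)=\mathbb E\big[L_H(P_i+i)-L_H(P_i)\big]\ge0.\tag{4}$$
If $H$ is the image of a $w$-optimal allocation, then $L_H(N)=0$. By (3), $L_H$ then vanishes identically, which is Theorem 4.4 of [1]. Hence
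$$\phi_i(w,\operatorname{img}\pi)=\phi_i(w,G)\qquad\text{for every $w$-optimal }\pi.\tag{5}$$

**(a)** Neither $d_i$ nor any report outside $\operatorname{img}\pi$ enters (1).

**(b)** By (1), (4) and (5),
$$u_i(\pi,d)=\phi_i(w,\operatorname{img}\pi)\le\phi_i(w,G)=\phi_i(w,\operatorname{img}A(w))=u_i(A(w),w).$$

**(c)** For $i\notin S$, put $m_i(S)=v(S+i)-v(S)\ge0$. By (5),
$$u_i(\pi,t)=\phi_i(t,G)=\mathbb E\,m_i(P_i)\ge0.$$
In every order, $\sum_i m_i(P_i)$ telescopes to $v(N)=t(\pi)$. So the utilities sum to $t(\pi)$ and the payments sum to zero.

**(d)** Take $w=t$. Choosing agent $i$'s bundle $B$ first gives
$$m_i(S)=\max_{B\subseteq G,\ |B|\le\omega_i}\big[t_i(B)-L_{G\setminus B}(S)\big].$$
By (3), $m_i(S)$ is therefore nonincreasing in $S$. For $i\in C$ it follows that
$$m_i\big(P_i\cup(N\setminus C)\big)\le m_i(P_i)\le m_i(P_i\cap C).$$
Summed over $i\in C$, the left side telescopes to $v(N)-v(N\setminus C)$ and the right side to $v(C)$. Take expectations.

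**(e)** For $v$, this is (c). If $Q_i$ is the set of agents following $i$, then $v^*(P_i+i)-v^*(P_i)=m_i(Q_i)$. Under uniform $\mu$, the sets $Q_i$ and $P_i$ have the same distribution. So $v^*$ has the same Shapley value as $v$.

**Rule (2).** It is implementable by construction. Put $w=(t_i,d_{-i})$ and $H=\operatorname{img}\pi$. Since $i\notin P_i$, we have $W_d(P_i,H)=W_w(P_i,H)$. Also $w(\pi^{P_i+i})\le W_w(P_i+i,H)$, with equality if $d_i=t_i$. Thus $\tilde p_i\le p_i$, with equality whenever $i$ reports truthfully. Properties (b)–(e) carry over.

To see that (2) fails no punishment, take two agents, one good, uniform $\mu$, $t=(1,2)$ and $d_2=2$. Let $\pi$ give the good to agent 1. Then $\tilde p_1=-1$ for $d_1=3$, whereas $\tilde p_1=-\tfrac12$ for $d_1=1$. ∎

*Remark.* Lemma 5.8 of [1] also asserts that every non-optimal allocation makes some agent strictly worse off. That assertion is not needed, and the same example refutes it: utilities depend on $\pi$ only through $\operatorname{img}\pi$.

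## 5. The computational results

The main theorem is now proved. For completeness, we treat the two computational results that accompany it in [1].

### A polynomial-time mechanism

Two randomized mechanisms are proposed in [1]. One is truthful but only approximately budget-balanced. The other is budget-balanced but truthful only in expectation. Because Theorem 1 allows any $\mu$, a single mechanism achieves both guarantees exactly. The sampling estimate itself is standard; compare [7, 8, 9].

**Corollary 3.** *Let $0<\varepsilon,\delta<1$. Draw $k=\lceil3n\varepsilon^{-2}\ln(2n/\delta)\rceil$ independent uniform orders, and use rule (1) with $\mu$ their empirical distribution. Then:*

- *Properties (a)–(d) hold for every sample.*
- *For rational inputs, the running time is polynomial in the input size and $k$.*
- *Under truthful reports, expected utilities equal the Shapley values of $v$. With probability at least $1-\delta$, every utility has relative error at most $\varepsilon$.*

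*Proof.* The first claim is Theorem 1. The payments require $O(kn)$ values of $W$, each a maximum-weight bipartite matching problem with capacities, solvable in polynomial time.

By (c), $u_i$ is the average of $k$ independent copies of $m_i(P_i)$ for a uniform order, so its mean is the Shapley value. Since $m_i$ is nonincreasing, each copy lies in $[0,v(\{i\})]$. Its mean is at least $v(\{i\})/n$, because $i$ is first with probability $1/n$.

If $v(\{i\})=0$, there is no error. Otherwise divide by $v(\{i\})$ and apply the Chernoff bound: a sum $X$ of independent $[0,1]$-valued variables satisfies
$$\Pr\big[|X-\mathbb EX|>\varepsilon\,\mathbb EX\big]\le2e^{-\varepsilon^2\mathbb EX/3}.$$
Here $\mathbb EX\ge k/n$, so the failure probability for $i$ is at most $\delta/n$. Take a union bound. ∎

### Hardness of the exact Shapley payments

We use the gadget of [1], combined with a standard linear-system argument as in [8].

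**Proposition 4.** *For uniform $\mu$ and integer types, computing $n!\,\phi_i(t,G)$ is #P-complete under polynomial-time Turing reductions. Computing the payments is #P-hard.*

*Proof.* The number $n!\,\phi_i(t,G)$ is a sum, over orders, of nonnegative integers computable in polynomial time. Hence it is in #P.

For hardness, we reduce from counting the perfect matchings of a bipartite graph $(V,E)$, which is #P-hard [10]. Let $M=|E|$, and let $y_h$ count the matchings with $h$ edges. For each $r=0,\dots,M$, form an instance with goods $V\cup\{*\}$ and these agents:

- each edge, with capacity 2, value 2 for each endpoint and value 1 for $*$;
- $a_0,\dots,a_r$, each with capacity 1 and value 1 for $*$.

All other values are zero.

Suppose the edges in a coalition $S$ cover $q$ vertices, so that $v(S)\le2q+1$. Give each covered vertex to an incident edge of $S$. If $S$ contains some $a_j$, or two edges sharing a vertex, a slot remains for $*$, and $v(S)=2q+1$. Otherwise $S$ is a matching, it has only $q$ slots, and $v(S)=2q$.

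Thus $m_{a_0}(S)$ is $1$ if $S$ consists of the edges of a matching, and $0$ otherwise. Therefore
$$\phi_{a_0}(t,G)=\sum_{h=0}^M y_h\frac{h!\,(M+r-h)!}{(M+r+1)!}=\int_0^1 f(x)(1-x)^r\,dx,$$
where $f(x)=\sum_h y_hx^h(1-x)^{M-h}$.

These $M+1$ linear equations in the $y_h$ are nonsingular. Indeed, a kernel vector gives an $f$ orthogonal to every polynomial of degree at most $M$, including itself. So $f=0$, and the polynomials $x^h(1-x)^{M-h}$ are linearly independent. Gaussian elimination now recovers every $y_h$, and hence the number of perfect matchings, in polynomial time.

Finally, $\phi_i(t,G)=p_i(\pi,t)+t_i(\pi_i)$ for a $t$-optimal $\pi$, which can be found in polynomial time. Rules (1) and (2) agree at $d=t$, so both are #P-hard to compute. ∎
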